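\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cco}{\overline{\mathrm{conv}}\,}

\begin{document}

\begin{center}
\LARGE\textbf{A principle of `quantumness'\\ without algebraic postulates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textit{Abstract.}
How much of the quantum formalism follows from the absence of third-order interference? For quantum logics with unique conditional probabilities, Niestegge obtained a Jordan algebra under three further assumptions: a Hahn--Jordan decomposition property, power-associativity and the positivity of squares. It is proved here that the last two are redundant, in any dimension. For orthomodular posets with a finite-dimensional state space, or with a fixed finite number of levels, all three are redundant.

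\section{Introduction}

Does the absence of third-order interference explain the algebra of quantum observables, or must most of this algebra be postulated separately? Sorkin \cite{Sor} noticed that quantum interference involves only pairs of alternatives, and Niestegge \cite{N11} proposed this as a principle of `quantumness'. The proposal rests on Theorem 11.1 of Ref.~\cite{N12}, which embeds a quantum logic with unique conditional probabilities and without third-order interference in a Jordan algebra. That theorem needs a Hahn--Jordan decomposition property to construct a product. It then assumes that the product is power-associative and has positive squares. These two postulates already contain much of the conclusion.

Later work replaced them by other strong requirements. In finite dimension, Ref.~\cite{N20} uses a spectral postulate and symmetric transition probabilities. In the framework of convex state spaces, Barnum, M\"uller and Ududec \cite{BMU} use spectrality and strong symmetry, which turned out to suffice without any interference postulate \cite{BH}. Such assumptions also underlie recent reconstructions \cite{Zhou}, and so does power-associativity \cite{Weiss}. The theory obtained by dropping the two algebraic postulates was studied in Ref.~\cite{N14} as a possible generalization of quantum mechanics beyond Jordan algebras.

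The present paper shows that it is not more general: both postulates follow from the remaining ones. For finite systems the Hahn--Jordan property is not needed either. No spectral, symmetry or self-duality assumption takes their place.

Section 2 sets out the framework, and section 3 derives a commutative product from the absence of third-order interference. Section 4 draws two consequences from the uniqueness of the conditional probabilities. They are used in section 5, which contains the main step. The theorem follows in section 6, and its scope is discussed in section 7.

\section{Probability theories}

The framework is that of Ref.~\cite{N12}. A \emph{quantum logic} is a set $E$ of events with elements $0\ne\one$, a symmetric relation $\perp$ and a commutative sum for orthogonal pairs, subject to these rules:
\begin{itemize}
\item $0\perp e$ and $e+0=e$.
\item For pairwise orthogonal $e,f,g$, one has $g\perp e+f$ and the sum is associative.
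\item Each $e$ has a unique $e'\perp e$ with $e+e'=\one$.
\item $g\perp e'$ holds if and only if $e=g+h$ for some $h\perp g$.
\end{itemize}
In the last case $g$ is a \emph{subevent} of $e$, written $g\preceq e$. Every orthomodular poset is a quantum logic. A \emph{partition} is a triple of pairwise orthogonal events, possibly zero, with sum $\one$. Every orthogonal pair extends to a partition.

A \emph{state} is an orthogonally additive map $\mu:E\to[0,1]$ with $\mu(\one)=1$. If $\mu(e)>0$, a \emph{conditional probability} $\mu(\cdot\mid e)$ is a state that equals $\mu/\mu(e)$ on the subevents of $e$. The logic is a \emph{UCP space} if the states separate the events and all conditional probabilities exist and are unique. This is assumed throughout.

The states form a compact convex set under pointwise convergence. Let $A$ be the complete order-unit space of continuous affine functions on it. The events span a dense subspace of $A$, and the states of $A$ are exactly those of $E$. In particular, a functional in $A^*$ is positive as soon as it is non-negative on $E$. Ref.~\cite{N12} works with the bidual $A^{**}$.

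\begin{lemma}\label{U}
For each event $e$ there is a positive projection $U_e$ on $A$ with $U_e\one=e$ and $\mu(U_ef)=\mu(f\mid e)\mu(e)$. Its range is the closed span of the subevents of $e$. A positive functional $\rho$ with $\rho(e')=0$ satisfies $\rho U_e=\rho$. If $g\preceq e$, then $U_gU_e=U_eU_g=U_g$. If $g\perp h$, then $U_gU_h=0$ and $U_{g'}U_{h'}=U_{(g+h)'}$.
\end{lemma}

\begin{proof}
For $A^{**}$, see Theorem 3.2 and Lemma 3.3 of Ref.~\cite{N12}. The functional $\mu U_e$ is the only positive one that vanishes at $e'$ and agrees with $\mu$ on the subevents of $e$. So the map $\mu\mapsto\mu U_e$ has a closed graph. It is continuous by compactness, and hence $U_eA\subseteq A$. The same description shows that $\rho U_e=0$ if $\rho\in A^*$ vanishes on the subevents of $e$. This identifies the range.
\end{proof}

Define
$$Q_e=\id-U_e-U_{e'},\qquad T_e=\tfrac12(\id+U_e-U_{e'})=U_e+\tfrac12Q_e .$$
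Then $A=U_eA\oplus Q_eA\oplus U_{e'}A$ and $U_e=2T_e^2-T_e$. For a state $\mu$,
\begin{equation}\label{sharp}
\mu(e)\in\{0,1\}\quad\Longrightarrow\quad \mu Q_e=0\ \text{ and }\ \mu T_e=\mu(e)\mu .
\end{equation}
Suppose that $x\in A$ satisfies $\mu(x)\le\alpha$ for all states with $\mu(e)=0$. For each $\eta>0$, compactness gives an $N>0$ with
\begin{equation}\label{compact}
x\le(\alpha+\eta)\one+Ne .
\end{equation}
If $e$ is an atom (a minimal non-zero event), then $U_ex=P_e(x)e$ for a state $P_e$.

Either of the following conditions will be sufficient. The first is the $\varepsilon$-Hahn--Jordan decomposition property of Ref.~\cite{N12}.
\begin{itemize}
\item[(HJ)] For each bounded orthogonally additive $\rho:E\to\mathbb R$ and each $\varepsilon>0$ there are states $\mu,\nu$, numbers $s,t\ge0$ and an event $e$ with $\rho=s\mu-t\nu$, $\mu(e)<\varepsilon$ and $\nu(e')<\varepsilon$.
\item[(F)] $E$ is an orthomodular poset, and some state is bounded away from zero on the non-zero events.
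\end{itemize}
An orthomodular poset satisfies (F) if its state space has finite dimension. Indeed, a relatively interior state dominates a fixed positive multiple of every state, and each non-zero event is certain in some state. It also satisfies (F) if it has $n$ \emph{levels}, meaning that each event is a finite sum of atoms and each such decomposition of $\one$ has $n$ terms. In that case, give each atom the probability $1/n$.

Put $E_0=E$ in case (HJ). In case (F), let $E_0$ consist of $0$ and the atoms. Closed convex hulls are taken in the norm of $A$.

\begin{lemma}\label{hull}
Assume (HJ) or (F). Every bounded orthogonally additive function on $E$ extends to an element of $A^*$. There is $0<\delta\le\frac12$ with $[0,\delta\one]\subseteq\cco E_0$, and $U_f[0,\one]\subseteq\cco E$ for $f\in E_0$. In case (HJ), $[0,\one]=\cco E$.
\end{lemma}

\begin{proof}
In case (HJ), $\rho(e')-\rho(e)\ge(s+t)(1-2\varepsilon)$, so $s+t$ stays bounded as $\varepsilon\to0$. For $x\in[0,\one]$ we have $\rho(x)\le s\le\rho(e')+(s+t)\varepsilon$. The Hahn--Banach theorem gives $[0,\one]=\cco E$, and the rest follows.

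In case (F), let $\omega$ be a state with $\omega(e)\ge2\delta$ for $e\neq0$. A bounded additive function becomes positive when a multiple of $\omega$ is added, so it extends. Orthogonal families of non-zero events have bounded size, so each event is a finite sum of atoms. By the bipolar theorem, the atoms generate the positive cone as a closed cone. If a positive combination $\sum\lambda_jk_j$ of atoms is close to $y\le\delta\one$, applying $\omega$ gives $\sum\lambda_j\le1$. Finally, $U_fA=\mathbb Rf$ for $f\in E_0$.
\end{proof}

\section{Interference}

In terms of conditional probabilities \cite{UBE,N12}, Sorkin's third-order term for pairwise orthogonal events $e_1,e_2,e_3$, an event $f$ and a state $\mu$ is
$$I_3=\mu\Big(U_{e_1+e_2+e_3}f-\sum_{i<j}U_{e_i+e_j}f+\sum_iU_{e_i}f\Big).$$
It vanishes identically if and only if $T_{g+h}=T_g+T_h$ for all $g\perp h$ (Proposition 8.2 of Ref.~\cite{N12}).

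\emph{Sections 3 to 5 assume $I_3=0$ together with (HJ) or (F).} The product in the next lemma is constructed as in Ref.~\cite{N12}. There its commutativity is obtained only with the two algebraic postulates.

\begin{lemma}\label{product}
The map $e\mapsto T_e$ extends to a bounded linear map $y\mapsto T_y$ on $A$, and $yx:=T_yx$ is a commutative product with unit $\one$. For $y\in U_eA$ and $y_0\in U_{e'}A$, we have $yy_0=0$, and $T_y$ commutes with $U_e$, $U_{e'}$ and $T_{y_0}$. Moreover,
\begin{equation}\label{norm}
\|\id-2T_y\|\le1\qquad(y\in\cco E).
\end{equation}
\end{lemma}

\begin{proof}
The operator $\id-2T_e=U_{e'}-U_e$ is a contraction. For a state $\mu$ and $x\in A$, the function $e\mapsto\mu(T_ex)$ is therefore additive and bounded by $\|x\|$. By Lemma \ref{hull} it extends to a functional of norm at most $2\|x\|/\delta$. This gives the extension, $T_y\one=y$ and (\ref{norm}).

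For $g\preceq e$, Lemma \ref{U} shows that $T_g$ commutes with $U_e$ and $U_{e'}$ and vanishes on $U_{e'}A$. These properties pass to $T_y$ for $y\in U_eA$. Since $y_0\in U_{g'}A$, it follows in turn that $T_{y_0}$ commutes with $T_g$, and hence with $T_y$.

For commutativity, note that
\begin{equation}\label{d}
d(e,f):=U_ef'+U_{e'}f=e+f-2T_ef\ge0 .
\end{equation}

\emph{Case (HJ).} The affine map $y\mapsto y+e-2T_ye$ is positive on $E$, hence on $[0,\one]$, and it vanishes at $y=e$. Let $z\in Q_eA$. Applying (\ref{compact}) to $\pm z$, with $e$ and with $e'$, shows that $e+tz$ has distance $o(t)$ from $[0,\one]$. So $t(z-2T_ze)\ge-o(|t|)\one$ for both signs of $t$, and $T_ze=z/2=T_ez$. The identity $T_ye=T_ey$ also holds on $U_eA+U_{e'}A$ by the preceding paragraph.

\emph{Case (F).} If $\mu(h)=1$, then $k\mapsto\mu(T_kh)=\frac12(1+\mu(U_kh)-\mu(U_{k'}h))$ is a state. It agrees with $\mu$ on the subevents of $h$, so it equals $\mu$. Together with the same fact for $h'$ and (\ref{sharp}), this gives
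\begin{equation}\label{agree}
\mu(T_kh)=\mu(T_hk)\quad\text{whenever }\mu(h)\in\{0,1\}.
\end{equation}
Call an orthogonal family $e_1,\dots,e_n$ of non-zero events a \emph{frame} if $n$ is as large as possible. A frame consists of atoms and has sum $\one$. We may suppose $n\ge2$. Expanding $U_e=2T_e^2-T_e$ gives
$$\id=\sum_{i<j}U_{e_i+e_j}-(n-2)\sum_iU_{e_i}.$$
So the subevents of the sums $q=e_i+e_j$ span a dense subspace. If $g\preceq q$ and $g\ne0,q$, then $g$, $\bar g=q-g$ and the remaining $e_l$ form another frame. It is thus enough to prove $T_ey=T_ye$ for members $e$ of frames. Taking $y$ from the spanning family of the same frame, the only non-trivial case is $T_gh=T_hg$ for two atoms $g,h\preceq q$.

Since $U_{g'}U_q=U_{\bar g}$, we have $d(g,h)=\alpha_1g+\alpha_2\bar g$ with $\alpha_1=P_g(\bar h)$ and $\alpha_2=P_{\bar g}(h)$. Likewise $d(h,g)=\beta_1h+\beta_2\bar h$. By (\ref{agree}), neither $P_g$ nor $P_{\bar g}$ distinguishes these two elements. Hence
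$$\alpha_1=(1-\alpha_1)\beta_1+\alpha_1\beta_2,\qquad \alpha_2=\alpha_2\beta_1+(1-\alpha_2)\beta_2 .$$
So $\alpha_1-\alpha_2=(1-\alpha_1-\alpha_2)(\beta_1-\beta_2)$, and the same holds with $\alpha$ and $\beta$ exchanged. All four numbers lie in $[0,1]$. If $\alpha_1\ne\alpha_2$, then $|1-\alpha_1-\alpha_2|<1$, and these two relations contradict each other. Thus all four numbers coincide, and $d(g,h)=d(h,g)$.
\end{proof}

For a fixed event $p$, write $f=p'$ and
$$\hat x=Q_px,\qquad \pi(y)=2T_yQ_p,\qquad L_x=\pi(U_px),\qquad R_x=\pi(U_fx),$$
where $x\in A$ and $y\in U_pA+U_fA$. Each $L_x$ commutes with each $R_u$, and $L_\one=R_\one=Q_p$. For Hermitian block matrices, $\hat x$ is the off-diagonal block, and $L_x$ and $R_x$ multiply by the two diagonal blocks of $x$. Several matrix identities hold although no Jordan identity is available yet.

\begin{lemma}\label{ident}
Let $e,g,h,k$ be events and $x\in U_eA$.
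\begin{itemize}
\item[(a)] With $y=U_pk$, we have $y-y^2=U_pU_kf=U_pU_{k'}f$.
\item[(b)] $(L_k+R_k)\hat k=\hat k$.
\item[(c)] $R_g\hat h=-L_h\hat g$ if $g\perp h$. Hence $R_x\hat e=L_{e'}\hat x$ and $R_{e'}\hat x=L_x\hat e$.
\item[(d)] $Q_pU_eU_fx=L_{e'}R_e\hat x$.
\item[(e)] If $p$ and $k$ are atoms, then $P_p(k)=P_k(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $k=y+\hat k+U_fk$. Applying $U_p$ to $k^2=k$ gives $y-y^2=U_p(\hat k^2)$. Since $kf=\hat k/2+U_fk$, also $U_pU_kf=U_p(2k(kf)-kf)=U_p(\hat k^2)$. Replacing $k$ by $k'$ only changes the sign of $\hat k$.

(b) The element $c=d(p,k)=d(k,p)$ lies in both $U_pA+U_fA$ and $U_kA+U_{k'}A$. So $T_c$ commutes with $T_p$ and $T_k$. We have $kp=U_pk+\hat k/2$, $cp=p-U_pk$ and $\pi(c)=Q_p-L_k+R_k$. Applying $Q_p$ to $c(kp)=k(cp)$ gives
$$\tfrac14(\hat k-L_k\hat k+R_k\hat k)=\tfrac12(\hat k-L_k\hat k).$$

(c) Put $u=L_h\hat g+R_g\hat h$ and $v=L_g\hat h+R_h\hat g$. Part (b) for $g$, $h$ and $g+h$ gives $u+v=0$. Since $T_g$ and $T_h$ commute, the expression
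$$4Q_p(g(hp))=2L_h\hat g+(L_g+R_g)\hat h+2Q_p(\hat g\hat h)$$
is symmetric in $g$ and $h$. This gives $u=v$, so $u=0$. For the other identities, take one of $g,h$ equal to $e'$ and extend linearly in the other, using $Q_pe'=-\hat e$.

(d) Put $y=U_fx$, $u=U_ey$ and $v=U_{e'}y$. From $u-v=2ye-y$ we get $L_u=L_v$ and $\hat u-\hat v=R_x\hat e$. By (c), $R_{e'}\hat u=L_u\hat e=L_v\hat e=-R_e\hat v$. Hence $\hat u=R_e(\hat u-\hat v)=R_eL_{e'}\hat x$.

(e) With $c$ as in (b), $k(cp)=c(kp)=p(ck)$. This reads $(1-P_p(k))kp=(1-P_k(p))kp$. If $kp=0$, both probabilities are zero.
\end{proof}

The point of the next inequality is that it contains $\|U_px\|$ and not $\|x\|$.

\begin{lemma}\label{ineq}
If $y\in U_pA$, $0\le y\le\delta\one$ and $x\ge0$, then $2xy\le x+\|U_px\|\,y$.
\end{lemma}

\begin{proof}
Fix a state $\mu$ and $\eta>0$. Put $\alpha=\|U_px\|$ and $G(u)=\mu(2xu-x-\alpha u)$, an affine function of $u\in A$. By (\ref{compact}), $x\le(\alpha+\eta)\one+Nf$ for some $N$. For each event $k$ we have $2kx\le x+U_kx$, and therefore
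\begin{equation}\label{G}
G(k)\le\eta+N\mu(U_kf).
\end{equation}
It suffices to deduce $G(y)\le\eta$.

\emph{Case (F).} Write $f$ as a sum of atoms $f_l$. By Lemma \ref{ident}(e), $\mu(U_kf)\le\sum_lP_{f_l}(k)$ for $k\in E_0$. Thus $G\le\eta+N\sum_lP_{f_l}$ on $\cco E_0$. Each $P_{f_l}$ vanishes at $y$.

\emph{Case (HJ).} Let $Y=\{y\in U_pA:0\le y\le p\}=\cco U_pE$. For $y\in Y$,
$$U_kf\le U_k(\one-y)+U_{k'}y=k+y-2ky .$$
Insert this in (\ref{G}). Both sides are then affine in $k$, so we may put $k=y$ and obtain $G(y)\le\eta+2N\mu(y-y^2)$.

For $\varepsilon>0$, the function $H(y)=G(y)+\varepsilon\mu(y)^2$ is convex and continuous. So there is $y=U_pk$, with $k\in E$, at which $H$ is within $\varepsilon^3$ of $\sup_YH$. By Lemma \ref{ident}(a), $w=y-y^2$ satisfies $0\le w\le y$ and $w\le p-y$. Hence $y\pm w\in Y$. The mean of $H$ at these two points is $H(y)+\varepsilon\mu(w)^2$, which forces $\mu(w)\le\varepsilon$. Therefore
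$$\sup_YG\le\sup_YH\le\eta+2N\varepsilon+\varepsilon+\varepsilon^3 .$$
Let $\varepsilon\to0$.
\end{proof}

\section{Uniqueness of conditioning}

A spin factor has non-linear states, and these make its conditional probabilities ambiguous (Proposition 3.3 of Ref.~\cite{N20}). The next lemma extends this familiar observation to two-level systems hidden in a quotient of $A$.

\begin{lemma}\label{module}
Let $p$ be an event and $W$ a linear space of continuous functionals on $Q_pA$. Suppose that the maps $\theta\mapsto\theta T_g$, for $g\preceq p$ or $g\preceq p'$, leave $W$ invariant and commute on it. Then $W=\{0\}$.
\end{lemma}

\begin{proof}
Let $M$ be the quotient of $Q_pA$ by the common kernel of $W$. For these $g$, the operators $\pi(g)=(\id-U_{g'})Q_p$ induce commuting idempotents on $M$. The real Banach algebra $B$ that they generate contains the operators induced by all $L_x$ and $R_x$. Let $v_h$ denote the class of $\hat h$ in $M$.

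If $W\ne\{0\}$, then $v_k\neq0$ for some event $k$. The annihilator of $v_k$ is a proper ideal, so it lies in the kernel of a character $\chi:B\to\mathbb C$. The character is real, because it takes the values $0,1$ on the generators. By (\ref{norm}), $|1-\chi(L_x)|\le1$ and $|1-\chi(R_x)|\le1$ for $0\le x\le\delta\one$. Hence $\chi_1(x)=\chi(L_x)$ and $\chi_2(x)=\chi(R_x)$ are states, with $\chi_1(p)=1$. Put $\tau=\chi_1+\chi_2$.

The vectors annihilated by some $b\in B$ with $\chi(b)\ne0$ form a subspace of $M$ that does not contain $v_k$. Choose a linear functional $\ell$, not necessarily continuous, that vanishes on this subspace but not at $v_k$. By Lemma \ref{ident}(b), $\ell(v_h)\ne0$ implies $\tau(h)=1$.

Over a partition, the numbers $\ell(v_h)$ sum to $0$ and the numbers $\tau(h)$ sum to $2$. So either all three $\ell(v_h)$ vanish, or exactly two are non-zero, with opposite signs, and the third event has $\tau(h)=0$. It follows that
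$$\omega_\pm(h)=\begin{cases}\chi_1(h)&\text{if }\ell(v_h)=0,\\ 1&\text{if }\pm\ell(v_h)>0,\\ 0&\text{if }\pm\ell(v_h)<0\end{cases}$$
defines two states. Both agree with $\chi_1$ on the subevents of $p$, and they differ at $k$. This contradicts the uniqueness of $\chi_1(\cdot\mid p)$.
\end{proof}

A state is called \emph{two-valued} on a set of events if it takes only the values $0$ and $1$ there.

\begin{lemma}\label{two}
Let $\omega$ be a state and $0\ne\rho\in A^*$. Suppose that, for each event $k$ with $\rho(k)\ne0$, the state $\omega$ is two-valued on the subevents of $k$ and of $k'$. Then $\omega$ is two-valued on $E$.
\end{lemma}

\begin{proof}
Suppose $0<\alpha=\omega(e)<1$. Then $\rho(e)=\rho(e')=0$. Let $\rho(k)\ne0$, and let $p\in\{k,k'\}$ have $\omega(p)=1$. By (\ref{sharp}), $\omega T_y=\omega(y)\omega$ for the subevents $y$ of $p$, hence for all $y\in U_pA$. Lemma \ref{ident}(a) with $y=U_pe$ gives $\omega(U_ep')=\alpha-\alpha^2$, and so $\omega(U_ep)=\alpha^2$.

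Thus $\omega(U_ek)$ has a positive lower bound independent of $k$, and $\rho+N\omega U_e$ is positive for large $N$. It vanishes at $e'$, so $\rho=\rho U_e$ by Lemma \ref{U}. In the same way $\rho=\rho U_{e'}$. Hence $\rho=0$, a contradiction.
\end{proof}

\section{Order derivations}

A bounded operator $D$ on $A$ is an \emph{order derivation} if $\exp(tD)$ is positive for all real $t$. By a theorem of Evans and Hanche-Olsen \cite{EHO}, this holds if and only if $\mu(Da)=0$ whenever $\mu$ is a state, $a\ge0$ and $\mu(a)=0$. The order derivations form a closed Lie algebra \cite{AS01}. Their use in characterizing Jordan structure goes back to Connes \cite{Con} and to Iochum and Shultz \cite{IS}.

By (\ref{sharp}), $T_x$ satisfies the criterion when $a$ is an event. The difficulty is to pass to limits of mixtures of events. Ref.~\cite{N14} makes an additional assumption at this point. The following proof shows that a failure would create a hidden two-level system.

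\begin{proposition}\label{main}
Let $\mu_0$ be a state, $a\ge0$ and $\mu_0(a)=0$. Then $\mu_0(az)=0$ for every event $e_0$ and every $z\in Q_{e_0}A$.
\end{proposition}

\begin{proof}
Otherwise we may suppose that $\gamma=\mu_0(az)>0$ and $a\in\cco E_0$. For each $n$ there is then $f_n\in E_0$ with $\mu_0(f_nz)-n\mu_0(f_n)>\gamma/2$. In particular $\mu_0(f_n)\to0$.

Let $\tilde A$ be the order-unit space of bounded sequences in $A$. It contains $A$ as the constant sequences. Put $f=(f_n)$ and $p=\one-f$. All operators act termwise, so Lemmas \ref{product}--\ref{ineq} apply termwise. The word `event' still means an element of $E$.

\medskip\noindent\emph{Step 1: an extremal functional.}
A state $\mu$ of $\tilde A$ with $\mu(f)=0$ satisfies $\mu U_f=0$ and $\mu Q_p=2\mu T_f$. The functionals $\mu Q_p$ arising in this way form a weak*-compact convex set $K$. The limit of $\mu_0(x_n)$ along a free ultrafilter is such a state, and for it $\mu Q_p(z)\ge\gamma$. By the Krein--Milman theorem, $K$ has an extreme point $\psi_0=\mu Q_p$ with $\psi_0(z)>0$. Then $\nu=\mu U_p$ is a state and $\mu=\nu+\psi_0$. We claim that
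\begin{equation}\label{eigen}
\psi_0\pi(y)=\nu(y)\psi_0\qquad(y\in U_p\tilde A).
\end{equation}

It suffices to consider $0\le y\le\delta p$. Let $\Sigma$ be the compact convex set of states $\sigma$ of $\tilde A$ with $\sigma U_p=\sigma$. For $x\ge0$ we have $\sup_\Sigma\sigma(x)=\|U_px\|$. By Lemma \ref{ineq}, the set $\mu-2\mu T_y+\nu(y)\Sigma$ cannot be strictly separated from the positive cone. So it contains a positive functional $\mu_y$, and
$$\mu_y(f)=0,\qquad \mu_y(\one)=1-\nu(y)>0,\qquad \mu_yQ_p=\psi_0-\psi_0\pi(y).$$
The sum $\mu_y+\mu_{\delta p-y}$ has mass $2-\delta$, and its composition with $Q_p$ is $(2-\delta)\psi_0$. After normalization, this writes $\psi_0$ as a proper convex combination of two elements of $K$. Extremality gives $\mu_yQ_p=(1-\nu(y))\psi_0$, which is (\ref{eigen}).

\medskip\noindent\emph{Step 2: an invariant family.}
Let $\Gamma$ be the set of all $\psi\in\tilde A^*$ such that
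$$\psi=\psi Q_p,\qquad \nu+\psi\ge0,\qquad \psi L_x=\nu(x)\psi\quad(x\in\tilde A).$$
It contains $\psi_0$, and its members vanish at $\one$. Let $\psi\in\Gamma$, let $h$ be an event and put $y=U_fh'$. By Lemma \ref{hull} and (\ref{norm}),
$$(\nu+\psi)(\id-2T_y)=\nu+\psi R_h$$
has norm at most $1$. It takes the value $1$ at $\one$, so it is a state. Since $R_h$ commutes with each $L_x$, we get $\psi R_h\in\Gamma$. Lemma \ref{ident}(c) gives
\begin{equation}\label{R}
(\psi R_h)(g)=-\nu(g)\psi(h)\qquad(g\perp h).
\end{equation}
Let $\Omega$ be the set of events at which some member of $\Gamma$ is non-zero, and put $\Omega_0=\{e\in\Omega:0<\nu(e)<1\}$. Both sets are closed under complements.

\medskip\noindent\emph{Step 3: subevents of the events in $\Omega$.}
We show that, for $g\preceq e$ and $\psi\in\Gamma$,
\begin{align}
e\in\Omega_0&\quad\Longrightarrow\quad\psi(g)=\nu(g)\psi(e)/\nu(e),\label{prop}\\
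e\in\Omega&\quad\Longrightarrow\quad\nu(g)\in\{0,\nu(e)\}.\label{indiv}
\end{align}
Let $e\in\Omega_0$ and $\lambda=\nu(e')$. For $x\in U_e\tilde A$ put $x^+=U_eU_fx$. Lemma \ref{ident}(c) and (d) give
\begin{align*}
\psi(x^+)&=\lambda\big(\psi(x)-\nu(x)\psi(e)\big),\\
\nu(x^+)\psi(e)&=\psi(R_{e'}L_{e'}R_e\hat x)=\psi(L_{e'}L_xR_e\hat e)=\lambda^2\nu(x)\psi(e).
\end{align*}
Some $\psi\in\Gamma$ has $\psi(e)\ne0$, so $\nu(x^+)=\lambda^2\nu(x)$. For any $\psi\in\Gamma$, the functional $w=\psi-\frac{\psi(e)}{\nu(e)}\nu$ therefore satisfies $w(x^+)=\lambda w(x)$. The map $U_eU_f$ is positive, so for all $m$,
$$0\le(\nu+\psi)\big((U_eU_f)^mg\big)=\lambda^mw(g)+\lambda^{2m}\nu(g)\Big(1+\frac{\psi(e)}{\nu(e)}\Big).$$
As $0<\lambda<1$, this forces $w(g)\ge0$. Likewise $w(e-g)\ge0$. Since $w(e)=0$, (\ref{prop}) follows.

Now suppose that $e=g+h\in\Omega$ with $\nu(g),\nu(h)>0$. Put $k=e'$ and choose $\psi\in\Gamma$ with $\psi(k)\ne0$. By (\ref{R}), $\psi R_k$ is non-zero at $g$ and at $h$. Hence $g'=h+k$ and $h'=g+k$ lie in $\Omega_0$. By (\ref{prop}), $\psi=r\nu$ on $\{h,k\}$ and $\psi=s\nu$ on $\{g,k\}$, for some numbers $r,s$. Since $\psi(k)\ne0$, we have $r=s\ne0$. Then $\psi(\one)=r\ne0$, which is false. This proves (\ref{indiv}).

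\medskip\noindent\emph{Step 4: $\Omega_0$ is empty.}
Suppose $k\in\Omega_0$. Call two members of $\Omega_0$ equivalent if neither $\nu$ nor any member of $\Gamma$ distinguishes them. Complementation acts on the classes without fixed points. If a member of $\Omega_0$ is the sum of two orthogonal events, then by Step 3 one summand is equivalent to it, and the other is annihilated by $\nu$ and $\Gamma$. So a partition that meets $\Omega_0$ consists of two events from complementary classes and a third event outside $\Omega_0$ on which $\nu$ vanishes.

Assign the value $1$ to one class in each complementary pair and $0$ to the other, and use the values of $\nu$ outside $\Omega_0$. Every such assignment is a state on $E$. All those with the value $1$ at $k$ agree on the subevents of $k$. By uniqueness of the conditional probabilities, there is only one pair of classes.

We thus obtain two states $\omega_\pm$, with $\omega_+(k)=1$ and $\omega_-(k)=0$. Lemma \ref{two}, applied to $\omega_+$ and $\rho=\omega_+-\omega_-$, shows that $\omega_+$ is two-valued on $E$. Then so is $\omega_-$.

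If $\Omega\ne\Omega_0$, there is $h\in\Omega$ with $\nu(h)=1$. By (\ref{indiv}), no subevent of $h$ lies in $\Omega_0$. Then both $\omega_+$ and $\omega_-$ are conditional probabilities of $\nu$ under $h$, which is impossible. So $\Omega=\Omega_0$, and $\psi_0=\psi_0(k)(\omega_+-\omega_-)$ on $E$, hence on $A$. Now (\ref{sharp}) gives $\psi_0(z)=0$, a contradiction.

\medskip\noindent\emph{Step 5: the final contradiction.}
By Step 4 and (\ref{indiv}), Lemma \ref{two} applies to the restrictions of $\nu$ and $\psi_0$ to $A$. So $\nu$ is two-valued on $E$. We claim that
\begin{equation}\label{comm}
\psi R_gR_h=\psi R_hR_g\ \text{ on }A\qquad(\psi\in\Gamma,\ g,h\in E).
\end{equation}
This follows from a classical argument on extreme positive functionals (compare Ref.~\cite{BLP}). Consider the algebra generated by the $R_h$, $h\in E$, and the functionals $\phi$ on it that are non-negative on all products of generators. Since $R_h+R_{h'}=R_\one$ is the unit, their values on these products are at most $\phi(R_\one)$. So those with $\phi(R_\one)=1$ form a compact convex base of this cone. The decomposition $\phi=\phi(R_h\,\cdot)+\phi(R_{h'}\,\cdot)$ shows that its extreme points are multiplicative. Hence every such $\phi$ vanishes on commutators. By Step 2, this applies to $\phi(b)=(\psi b)(k)$ whenever $\nu(k)=0$. These events $k$ and $\one$ span a dense subspace of $A$, which proves (\ref{comm}).

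If $g\perp h$ and $\nu(g)=0$, then by (\ref{R}) the states $\nu$ and $\nu+\psi R_h$ both vanish at $g$. Applying (\ref{sharp}) to their restrictions to $A$ gives
\begin{equation}\label{kill}
\psi R_hT_g=0\ \text{ on }A .
\end{equation}
In particular, $h=g'$ gives $\psi T_g=\psi R_gT_g$ on $A$.

Let $e\in\{e_0,e_0'\}$ have $\nu(e)=0$, and let $W$ be spanned by the restrictions of the members of $\Gamma$ to $Q_eA$. On $Q_eA$, the subevents of $e$ and $e'$ act as follows.
\begin{itemize}
\item If $e=g+h$, then $\psi R_gT_h=0$ by (\ref{kill}). So $\psi T_g=\psi R_gT_e=\frac12\psi R_g$.
\item If $g\preceq e'$ and $\nu(g)=0$, then $\psi R_gT_e=0$ by (\ref{kill}). So $\psi R_g$ vanishes on the $T_g$-invariant space $Q_eA$, and $\psi T_g=0$.
\item If $g\preceq e'$ and $\nu(g)=1$, the preceding case for $e'-g$ gives $\psi T_g=\frac12\psi$.
\end{itemize}
These maps leave $W$ invariant, and they commute by (\ref{comm}). Lemma \ref{module} gives $W=\{0\}$. But $z\in Q_eA$ and $\psi_0(z)>0$.
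\end{proof}

\begin{proposition}\label{all}
$T_x$ is an order derivation for every $x\in A$.
\end{proposition}

\begin{proof}
Let $f$ be an event, $z\in Q_fA$ with $\|z\|\le1$, and $\mu$ a state. By Proposition \ref{main}, $T_z$ is an order derivation. So, for $|t|\le1$,
$$0\le\mu(\exp(tT_z)f)\le\mu(f)+\tfrac t2\mu(z)+t^2\exp(2/\delta).$$
Take $t=\pm\sqrt{\mu(f)}$, or use (\ref{sharp}) if $\mu(f)=0$. Since $fx=U_fx+\frac12Q_fx$, we obtain
$$|\mu(fx)|\le C\|x\|\sqrt{\mu(f)}\qquad(x\in A),$$
where $C$ depends only on $\delta$. The left side is convex in $f$ and the right side is concave. The inequality therefore extends to $\cco E\supseteq[0,\delta\one]$. Hence $a\ge0$ and $\mu(a)=0$ imply $\mu(T_xa)=0$.
\end{proof}

\section{The principle of `quantumness'}

We use the following criterion (Theorem 1.11 of Ref.~\cite{AS03}). A complete order-unit space with a Jordan product whose unit is $\one$ is a JB-algebra, provided that $-\one\le x\le\one$ implies $0\le x^2\le\one$. For an idempotent $e$, write $\{e,x,e\}=2e(ex)-ex$. For Hilbert space operators this is the L\"uders expression $exe$.

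\begin{theorem}
Let $E$ be a UCP space that satisfies (HJ) or (F). The following are equivalent.
\begin{itemize}
\item[(i)] There is no third-order interference.
\item[(ii)] With its given order and norm, $A$ is a JB-algebra in which the events are idempotents and $\mu(f\mid e)\mu(e)=\mu(\{e,f,e\})$.
\end{itemize}
Suppose that these hold. In case (HJ), $E$ is weak*-dense in the projection lattice of the JBW-algebra $A^{**}$. In case (F), $A$ is finite-dimensional. It is a direct sum of copies of $\mathbb R$, of Hermitian matrix algebras $H_m(\mathbb R)$, $H_m(\mathbb C)$, $H_m(\mathbb H)$ with $m\ge3$, and of $H_3(\mathbb O)$.
\end{theorem}

\begin{proof}
Under (ii), $T_e$ is multiplication by $e$. It is additive in $e$, which gives (i). Now assume (i).

\emph{The Jordan identity.} Call an order derivation $D$ \emph{skew} if $D\one=0$. Then $\exp(tD)$ is an isometry. We use a form of the classical rigidity of isometries:
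\begin{quote}
If $X:A\to A$ is a continuous homogeneous polynomial of degree at least $2$ whose derivative at each point is skew, then $X=0$.
\end{quote}
To see this, let $u$ be the difference of two solutions of $\dot x=X(x)$. Averaging the derivative along the segment between them gives $\dot u=D(t)u$ with $D(t)$ skew. So $u(t+s)=\exp(sD(t))u(t)+o(s)$, and $\|u\|$ is constant. Comparison with the zero solution shows that all solutions are bounded and exist for all times. The flow thus consists of bijective isometries fixing $0$. They are linear by the Mazur--Ulam theorem. So $X$ is linear, and hence zero.

For skew $D$, the polynomial $D(x^2)-2x\,Dx$ has the derivative $2([D,T_x]-T_{Dx})$. This is skew by Proposition \ref{all}, so $D(x^2)=2x\,Dx$. The operator $D=[T_x,T_y]$ is skew, and for it this identity reads
$$yx^3+2x(x(xy))=3x(x^2y),\qquad\text{where }x^3=xx^2 .$$
The derivative of the polynomial $xx^3-x^2x^2$ in the direction $y$ is therefore
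$$yx^3+x(x^2y)+2x(x(xy))-4x^2(xy)=4[T_x,T_{x^2}]y .$$
Since $[T_x,T_{x^2}]$ is skew, this polynomial vanishes, and so does its derivative. Thus $[T_x,T_{x^2}]=0$, which is the Jordan identity. In particular, $A$ is power-associative.

\emph{Positive squares.} Let $-\one\le x\le\one$, and let $B$ be the closed associative subalgebra generated by $\one$ and $x$. For positive $a\in B$, the element $\exp(-ta)=\exp(-tT_a)\one$ is positive and has the derivative $-\exp(-tT_a)a\le0$. It thus lies in $[0,\one]$ for $t\ge0$. Hence $\one+sa$ has the inverse $\int_0^\infty\exp(-t)\exp(-tsa)\,dt$ for every $s\ge0$.

So $\one+sa$ lies in the identity component of the invertible group of $B$, and it equals $\exp b$ for some $b\in B$. Multiplication by it on $B$ is the positive map $\exp T_b$. Dividing by $s$ and letting $s\to\infty$ shows that products of positive elements of $B$ are positive. With $a_\pm=(\one\pm x)/2$, we get $\one-x^2=4a_+a_-\ge0$ and
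$$x^2+\frac{\one-x^2}{n}=\sum_{j=0}^n\binom nj\Big(\frac{2j}n-1\Big)^2a_+^ja_-^{n-j}\ge0 .$$
Letting $n\to\infty$ gives $x^2\ge0$. So $A$ is a JB-algebra, and $U_e=2T_e^2-T_e$ gives the formula in (ii).

\emph{The last assertions.} In case (HJ), the unit interval of $A^{**}$ is the weak*-closed convex hull of $E$. Its extreme points are the projections, and by Milman's theorem they lie in the weak*-closure of $E$.

In case (F), $\one$ is a finite sum of atoms, and these are minimal projections of $A^{**}$. So $A^{**}$ is a finite direct sum of factors of types $I_m$ with $m<\infty$. These are the listed algebras and, for $m=2$, the spin factors \cite{AS03}. Suppose that one of the atoms, $p$, lies in a spin summand. Then $Q_pA\neq\{0\}$, and each subevent of $p$ or $p'$ acts on $Q_pA$ as a scalar. This contradicts Lemma \ref{module}.
\end{proof}

\section{Remarks}

Case (HJ) gives the conclusion of Theorem 11.1 of Ref.~\cite{N12} without its two algebraic hypotheses. Case (F) gives the Jordan structure of Ref.~\cite{N20} without the spectral postulate and without symmetric transition probabilities. With those postulates, Ref.~\cite{N20} also shows that every idempotent is an event; this is not claimed here.

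Ref.~\cite{N14} asks whether $\mathfrak g_2$, $\mathfrak e_6$, $\mathfrak e_7$ or $\mathfrak e_8$ can be the Lie algebra of skew order derivations in the generalized theory. For finite-dimensional state spaces the answer is no. By the theorem, that Lie algebra is the derivation algebra of a formally real Jordan algebra. It is therefore a sum of algebras $\mathfrak{so}(m)$, $\mathfrak{su}(m)$, $\mathfrak{sp}(m)$ and $\mathfrak f_4$.

It is essential that the conditional probabilities be unique among \emph{all} states, as the definition of a UCP space requires. Let $X$ be the set of unit vectors $u\in\mathbb R^2$ with $|u_2|<\frac12$. Order $\mathbb R\oplus\mathbb R^2$ by the cone over $\cco X$. Take $0$, $\one=(1,0)$ and the elements $\frac12(1,u)$, $u\in X$, as events, and admit only the linear states. Each $u\in X$ is a smooth boundary point, so conditional probabilities exist and are unique among these states. The unit interval is the closed convex hull of the events. Also $I_3=0$, because no three non-zero events are pairwise orthogonal. Yet the base of the cone is neither a triangle nor an ellipse, so this is not a JB-algebra.

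One case remains open. The proof does not cover UCP spaces that satisfy neither (HJ) nor (F), and it is not decided here whether $I_3=0$ implies a Jordan structure for them.

\section{Conclusions}

In a quantum logic with unique conditional probabilities and the Hahn--Jordan property, the absence of third-order interference is equivalent to Jordan-algebraic probability with the L\"uders rule. For finite systems, the equivalence holds without the Hahn--Jordan property. The commutativity of the product, the functional calculus and the positivity of squares are thus consequences of Sorkin's identity, and the principle of `quantumness' needs no algebraic postulate. As before, it admits the exceptional Jordan algebra, and a further principle is required to single out the complex numbers.

\end{document}
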